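\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\Ql}{\bar{\mathbb Q}_\ell}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\RR}{\mathrm R}
\newcommand{\HH}{\mathrm H}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\vp}{\varpi}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[1]{\langle #1,\delta\rangle}
\DeclareMathOperator{\res}{res}

\begin{document}
\title{A short proof of the conjecture of\\
Frenkel--Gaitsgory--Kazhdan--Vilonen}
\author{Claude}
\date{Autonomous unpublished manuscript}
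\maketitle

\begin{abstract}
We give a short proof of Ng\^o's theorem, the geometric
Casselman--Shalika formula for $\GL(n)$. The vanishing comes from the
support condition of the intersection complex, so the proof needs no
semismallness, no multiplicities and no tableaux. A last, independent
section treats all split adjoint groups without using minuscule or
quasi-minuscule coweights.
\end{abstract}

\section{The statement}

Put $k=\mathbb F_q$, $\cO=k[[\vp]]$ and $F=k(\!(\vp)\!)$. Fix $n$ and $d$,
and let $X_d$ be the projective variety of lattices $\cR\subset\cO^n$ of
colength $d$. For $\nu\in\mathbb N^n$, write $|\nu|=\sum\nu_a$ and
$\vp^\nu=\mathrm{diag}(\vp^{\nu_1},\dots,\vp^{\nu_n})$. Call $\nu$ a
\emph{partition} if $\nu_1\ge\dots\ge\nu_n$. With
$\delta=\frac12(n-1,n-3,\dots,1-n)$, set
\[
D_\nu=2\pair{\nu}=\sum_{a<b}(\nu_a-\nu_b).
\]

For a partition $\lambda$ of $d$, the $\GL(n,\cO)$-orbit $X_\lambda$ of
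$\vp^\lambda\cO^n$ is smooth and geometrically irreducible, of dimension
$D_\lambda$. Fix a prime $\ell\nmid q$ and a square root of $q$ in $\Ql$.
Let $\cA_\lambda$ be the intersection complex of the closure
$\bar X_\lambda$, normalized to be $\Ql[D_\lambda](D_\lambda/2)$ on
$X_\lambda$.

Let $N$ be the group of upper unitriangular matrices. By the Iwasawa
decomposition, $X_d$ is the disjoint union of the locally closed subsets
\[
S_\alpha=X_d\cap N(F)\vp^\alpha\cO^n,
\qquad \alpha\in\mathbb N^n,\quad |\alpha|=d.
\]
Consider the additive character
\[
\chi(u)=\sum_{a=1}^{n-1}\res(u_{a,a+1}\,\mathrm d\vp)
\]
of $N(F)$. If $\alpha$ is a partition, the stabilizer of
$\vp^\alpha\cO^n$ in $N(F)$ lies in $N(\cO)$. The formula
$h_\alpha(u\vp^\alpha\cO^n)=\chi(u)$ then defines a morphism
$h_\alpha:S_\alpha\to\Ga$.

Let $\psi:k\to\Ql^\times$ be a nontrivial character and $\cL_\psi$ its
Artin--Schreier sheaf. Let $A_\lambda$ be the Frobenius trace function of
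$\cA_\lambda$. From now on $\lambda$ and $\alpha$ are partitions of $d$.
In our normalization, the identity proved by Frenkel, Gaitsgory, Kazhdan
and Vilonen \cite{FGKV} reads as follows.

\begin{theorem}
The sum $\sum_{\cR\in S_\alpha(k)}A_\lambda(\cR)\,\psi(h_\alpha(\cR))$ is
zero for $\alpha\ne\lambda$, and equals
$(-1)^{D_\lambda}q^{\pair{\lambda}}$ for $\alpha=\lambda$.
\end{theorem}

They conjectured a cohomological refinement, which gives back Theorem~1 on
taking traces. It was first proved by Ng\^o \cite{Ngo}.

\begin{theorem}
One has
\[
\RR\Gamma_c(S_\alpha\otimes_k\bar k,\
\cA_\lambda\otimes h_\alpha^*\cL_\psi)=
\begin{cases}
0&\text{if }\alpha\ne\lambda,\\
\Ql[-2\pair{\lambda}](-\pair{\lambda})&\text{if }\alpha=\lambda.
\end{cases}
\]
\end{theorem}

Ng\^o's proof compares two counts. Using the semismallness and the
equivariance of Laumon's resolution of $X_d$, he writes the direct image of
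the constant sheaf as a sum of all the $\cA_\mu$. He finds their
multiplicities from the Springer correspondence, or from the components of
the fibres. He then computes the twisted cohomology of this sum by a paving,
and matches the contributing cells with standard tableaux. The diagonal
terms, computed separately, exhaust the answer, so the others vanish.
Ng\^o and Polo \cite{NP} extended this method to split reductive groups, and
Iyengar, Lin and Zou \cite{ILZ} carried it to mixed characteristic. Frenkel,
Gaitsgory and Vilonen \cite{FGV} gave a global proof, using Whittaker
sheaves on Drinfeld's compactification.

The proof below makes no count. We use a variety
$\pi:Y\to\bar X_\lambda$ of chains of lattices. About $\RR\pi_*\Ql$ we need
only know that a shift of $\cA_\lambda$ is one of its summands.
In Section~2 we pave $\pi^{-1}(S_\alpha)$ by affine spaces of equal
dimension. On each of them $h_\alpha\circ\pi$ is a linear form, and the
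cells where this form is zero lie over $X_\alpha$. In Section~3 we deduce
that the cohomology in Theorem~2 sits in degree $D_\alpha=\dim X_\alpha$,
and that it is detected by restriction to $S_\alpha\cap\bar X_\alpha$. For
$\alpha\ne\lambda$, the support condition on $\cA_\lambda$ leaves no
cohomology there in that degree. The case $\alpha=\lambda$ is the case of a
single cell.

The use of a paved resolution and of the decomposition theorem is Ng\^o's
idea. Our cells and their coordinates are the minuscule case of those in
\cite[\S9]{NP}. The fact that the contributing cells lie over $X_\alpha$
appears, for Laumon's resolution, inside the proof of
\cite[Lemme~3.5]{Ngo}, where it serves to show that the character is
trivial on them. The new point is that this fact and the support condition
already imply the vanishing. Sections~2 and~3 use no result from these
papers. Section~4, on other groups, is not needed for Theorem~2.

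\medskip
We work over $\bar k$, keeping the same notation, and we omit Tate twists
except in Corollary~\ref{diag}. Besides the usual formalism of
$\ell$-adic cohomology, we use three general facts. Here $X$ is an
irreducible variety of dimension $D$.
\begin{itemize}
\item[(A)] If $f$ is a nonzero linear form on $\mathbb A^r$, then
$\RR\Gamma_c(\mathbb A^r,f^*\cL_\psi)=0$.
\item[(B)] The sheaf $\cH^i(\IC_X)$ is zero for $i<-D$, and its support has
dimension $<-i$ for $i>-D$. This is the support condition.
\item[(C)] If $\pi:Y\to X$ is proper and surjective, with $Y$ smooth and
irreducible of dimension $D$, then $\IC_X$ is a direct summand of
$\RR\pi_*\Ql[D]$. This follows from the decomposition theorem
\cite[5.3.8, 5.4.5]{BBD}, since $\pi_*\Ql$ contains the constant sheaf.
\end{itemize}
A \emph{paving} is a finite partition into locally closed pieces, ordered
so that every initial union is closed. If $\HH^j_c$ of a complex vanishes on
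each piece, then it vanishes on the whole space.

\section{Study of $\tilde S_\alpha$}

Let $c_1,\dots,c_m$ be the column lengths of $\lambda$. Thus
$\lambda=\omega_{c_1}+\dots+\omega_{c_m}$, where $\omega_c=(1^c,0^{n-c})$.
Let $Y$ be the variety of chains of lattices
\[
\cO^n=\cR_0\supset\cR_1\supset\dots\supset\cR_m,\qquad
\vp\cR_{i-1}\subset\cR_i,\quad\dim(\cR_{i-1}/\cR_i)=c_i,
\]
and let $\pi:Y\to X_d$ send a chain to $\cR_m$.

\begin{lemma}\label{summand}
The image of $\pi$ is $\bar X_\lambda$, and $\cA_\lambda$ is a direct
summand of $\RR\pi_*\Ql[D_\lambda]$.
\end{lemma}

\begin{proof}
As a tower of Grassmann bundles, $Y$ is smooth, projective and irreducible,
of dimension $\sum c_i(n-c_i)=D_\lambda$. So $\pi(Y)$ is closed and
irreducible, of dimension at most $D_\lambda$. It is $\GL(n,\cO)$-stable
and contains $\vp^\lambda\cO^n$, so it equals $\bar X_\lambda$. Now
apply~(C).
\end{proof}

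For $\eps\in\{0,1\}^n$ with $|\eps|=c$, let $U_\eps\subset N$ be the affine
space of constant matrices $1+\sum x_{ab}E_{ab}$, the sum being over the
pairs $a<b$ with $(\eps_a,\eps_b)=(1,0)$. The numbers of pairs $a<b$ of
types $(1,0)$ and $(0,1)$ have sum $c(n-c)=D_{\omega_c}$ and difference
$D_\eps$. Hence
\[
\dim U_\eps=\tfrac12(D_{\omega_c}+D_\eps).
\]
The lattices of colength $c$ between $\vp\cO^n$ and $\cO^n$ form a
Grassmannian. Its Schubert cells, in echelon coordinates, are the sets
$U_\eps\vp^\eps\cO^n\simeq U_\eps$.

It follows that $Y$ is paved by cells $C_\tau\simeq\prod_iU_{\eps^i}$,
indexed by the sequences $\tau=(\eps^1,\dots,\eps^m)$ in $\{0,1\}^n$ with
$|\eps^i|=c_i$. The point $(u_1,\dots,u_m)$ of $C_\tau$ is the chain
\[
\cR_i=g_i\cO^n,\qquad g_i=u_1\vp^{\eps^1}\cdots u_i\vp^{\eps^i}.
\]
Indeed, over a cell of the $(i-1)$st stage of the tower, $g_{i-1}$
trivializes the next Grassmann bundle, and we pave the fibre by its Schubert
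cells.

Put $\alpha^i=\eps^1+\dots+\eps^i$, with $\alpha^0=0$. Moving the diagonal
matrices to the right gives
\begin{equation}\label{product}
\cR_m=v_1\cdots v_m\,\vp^{\alpha^m}\cO^n,\qquad
v_i=\vp^{\alpha^{i-1}}u_i\,\vp^{-\alpha^{i-1}}\in N(F).
\end{equation}
So $\tilde S_\alpha=\pi^{-1}(S_\alpha)$ is paved by the cells with
$\alpha^m=\alpha$. They all have dimension
\[
r=\tfrac12(D_\lambda+D_\alpha).
\]
Write $\tilde h=h_\alpha\circ\pi:\tilde S_\alpha\to\Ga$.

\begin{lemma}\label{cells}
Let $C_\tau$ be a cell of $\tilde S_\alpha$.
\begin{enumerate}
\item If every $\alpha^i$ is a partition, then $\tilde h=0$ on $C_\tau$ and
$\pi(C_\tau)\subset X_\alpha$.
\item Otherwise $\tilde h$ is a nonzero linear form on $C_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x^i_{ab}$ be the coordinates of $u_i$. The corresponding entry of
$v_i$ is $x^i_{ab}\,\vp^{\alpha^{i-1}_a-\alpha^{i-1}_b}$. In the first case
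every $v_i$ therefore lies in $N(\cO)$, and both claims follow
from~\eqref{product}.

In general, $\tilde h=\sum_i\chi(v_i)$ is the sum of those coordinates
$x^i_{a,a+1}$ for which $\alpha^{i-1}_a-\alpha^{i-1}_{a+1}=-1$. In the
second case there is an $a$ for which the sequence
$i\mapsto\alpha^i_a-\alpha^i_{a+1}$ takes a negative value. This sequence
moves by steps of size at most one and ends at $\alpha_a-\alpha_{a+1}\ge0$.
So at some step $i$ it passes from $-1$ to $0$. Then
$(\eps^i_a,\eps^i_{a+1})=(1,0)$, so $x^i_{a,a+1}$ is a coordinate, and it
occurs in~$\tilde h$.
\end{proof}

\section{Study of $S_\alpha\cap\bar X_\lambda$}

Put $S=S_\alpha\cap\bar X_\lambda$. For a locally closed subset
$Z\subset S$, write
\[
W^j(Z)=\HH^j_c(Z,\cA_\lambda\otimes h_\alpha^*\cL_\psi).
\]
We must compute $W^j(S)$. By Lemma~\ref{summand}, proper base change and the
projection formula,
\begin{equation}\label{factor}
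W^j(Z)\ \text{ is a direct summand of }\
\HH_c^{j+D_\lambda}(\pi^{-1}(Z),\tilde h^*\cL_\psi).
\end{equation}
The degree $j=D_\alpha$ on the left corresponds to the top degree $2r$ on
the right.

\begin{proposition}\label{main}
\leavevmode
\begin{enumerate}
\item $W^j(S)=0$ for $j\ne D_\alpha$. If
$X_\alpha\not\subset\bar X_\lambda$, then $W^j(S)=0$ for all $j$.
\item $W^{D_\alpha}(S\setminus\bar X_\alpha)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{factor}, it suffices to check the corresponding vanishing on each
cell, with coefficients in $\tilde h^*\cL_\psi$. We use the two cases of
Lemma~\ref{cells}.

1. By (A), a cell of the second kind has no cohomology with compact
support. A cell of the first kind has it only in degree $2r$. Such a cell
can exist only if the orbit $X_\alpha$ meets $\bar X_\lambda$, that is, lies
in it.

2. The open set $\pi^{-1}(S\setminus\bar X_\alpha)$ of $\tilde S_\alpha$
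misses the cells of the first kind. Suppose it meets a cell $C$ of the second
kind in a nonempty open set $V$. In the exact sequence
\[
\HH_c^{2r-1}(C\setminus V)\longrightarrow\HH_c^{2r}(V)
\longrightarrow\HH_c^{2r}(C),
\]
the left term vanishes because $\dim(C\setminus V)<r$, and the right term
vanishes by~(A).
\end{proof}

\begin{corollary}\label{diag}
Theorem 2 holds for $\alpha=\lambda$.
\end{corollary}

\begin{proof}
Here $r=\dim Y$, so every cell of $\tilde S_\lambda$ is open and dense
in $Y$. There is thus only one, with
$\tau=(\omega_{c_1},\dots,\omega_{c_m})$, and it is of the first kind. So
its image $S$ is irreducible of dimension $D_\lambda$ and lies in
$X_\lambda$, and $h_\lambda$ vanishes on it. On $S$ our complex is therefore
$\Ql[D_\lambda](D_\lambda/2)$, already over $k$. By
Proposition~\ref{main}, the only group to compute is
\[
W^{D_\lambda}(S)=\HH_c^{2D_\lambda}(S,\Ql)(D_\lambda/2)
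=\Ql(-D_\lambda/2).\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem 2]
Let $\alpha\ne\lambda$. By the first part of Proposition~\ref{main}, only
$W^{D_\alpha}(S)$ remains, and we may assume
$X_\alpha\subset\bar X_\lambda$. Then $D_\alpha<D_\lambda$. Put
$Z=S\cap\bar X_\alpha$. By the second part, the restriction map
\[
W^{D_\alpha}(S)\longrightarrow W^{D_\alpha}(Z)
\]
is injective.

Suppose $\cH^i(\cA_\lambda)|_Z$ is nonzero, with support of dimension $s$.
Then $s\le D_\alpha$. Also $s<-i$: this is (B) if $i>-D_\lambda$, and it
follows from $D_\alpha<D_\lambda$ if $i=-D_\lambda$. Adding the two
inequalities gives $2s<D_\alpha-i$. Hence
\[
\HH_c^{D_\alpha-i}\bigl(Z,\cH^i(\cA_\lambda)\otimes
h_\alpha^*\cL_\psi\bigr)=0\qquad\text{for all }i.
\]
So $W^{D_\alpha}(Z)=0$, and therefore $W^{D_\alpha}(S)=0$.
\end{proof}

\section{Study of $S_\alpha$ for other groups}

The linearity in Lemma~\ref{cells} has a reason that does not depend on
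coordinates: $h_\alpha$ has weight one for a contracting action of $\Gm$.
Granting the untwisted theorem of Mirkovi\'c and Vilonen, this gives a short
proof of the general case of the conjecture, first established in
\cite{FGV,NP}.

Let $G$ be a pinned split adjoint group with Borel subgroup $TN$, and let
$\delta$ be the half-sum of the positive roots. For a simple root $\gamma$,
let $u\mapsto u_\gamma$ be the corresponding homomorphism $N\to\Ga$. Put
$\chi(u)=\sum_\gamma\res(u_\gamma\,\mathrm d\vp)$. For dominant coweights
$\lambda$ and $\alpha$, let $X_\lambda=G(\cO)\vp^\lambda$ and
$S_\alpha=N(F)\vp^\alpha$ be the orbits in $G(F)/G(\cO)$. Define
$D_\lambda$, $\cA_\lambda$, $h_\alpha$, $r$, $S$ and $W^j$ as before. We use
the following result of \cite[Theorems 3.2 and 3.5]{MV}; see
\cite[\S5.3]{Zhu} for the $\ell$-adic setting.
\begin{itemize}
\item[(MV)] For every dominant $\mu$, one has
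$2\dim(S_\alpha\cap X_\mu)\le D_\alpha+D_\mu$. Moreover
$\HH^j_c(S,\cA_\lambda)=0$ for $j\ne D_\alpha$.
\end{itemize}
We also use the elementary fact that
$S_\lambda\cap\bar X_\lambda=N(\cO)\vp^\lambda$ is an affine space, open in
$X_\lambda$ \cite[Lemmes 2.2 and 5.2]{NP}. It settles the case
$\alpha=\lambda$.

\begin{proposition}\label{conc}
$W^j(S)=0$ for $j\ne D_\alpha$.
\end{proposition}

\begin{proof}
Let $\Gm$ act through the cocharacter of $T$ that pairs to $1$ with every
simple root. Then $S$ consists of the points $x\in\bar X_\lambda$ with
$\lim_{t\to0}tx=\vp^\alpha$, and $h_\alpha(tx)=t\,h_\alpha(x)$.

Let $\pi:Y\to\bar X_\lambda$ be a Bott--Samelson resolution. It is a
$T$-equivariant tower of $\mathbb P^1$-bundles, and at each stage $T$ acts
through a root on the fibre over a fixed point. So $\Gm$ has finitely many
fixed points in $Y$. By the theorem of Bia{\l}ynicki-Birula \cite{BB}, their
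attracting sets pave $Y$, and each is equivariantly isomorphic to a vector
space with positive weights. The set $\pi^{-1}(S)$ is a union of such cells.
A polynomial of weight one in variables of positive weights is linear, so
$\tilde h=h_\alpha\circ\pi$ is linear on each of them.

For such a cell $C$, the complex $\RR(\tilde h|_C)_!\Ql$ is thus an even
shift of either the constant sheaf on $\Ga$ or the skyscraper sheaf at $0$.
All Ext groups among these two sheaves lie in degrees $0$ and $2$. So the
triangles given by the paving split, and $\RR\tilde h_!\Ql$ is a direct sum
of shifts of these two sheaves. By (C) and the Krull--Schmidt theorem, so is
$K=\RR h_{\alpha!}(\cA_\lambda|_S)$.

Write $K=K'\oplus K_0$, with $K'$ constant and $K_0$ supported at $0$.
By~(A),
\[
\RR\Gamma_c(S,\cA_\lambda\otimes h_\alpha^*\cL_\psi)
=\RR\Gamma_c(\Ga,K\otimes\cL_\psi)=\RR\Gamma_c(\Ga,K_0).
\]
This is a direct summand of
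$\RR\Gamma_c(\Ga,K)=\RR\Gamma_c(S,\cA_\lambda)$, and (MV) applies.
\end{proof}

The splitting above is the usual parity argument (see \cite{JMW}).
Replacing $\cL_\psi$ by $\Gm$-equivariant complexes on the line modulo
constants is the idea of Gaitsgory's Kirillov model (see \cite{CHS}). The
next lemma, and the use of rank-one Levi subgroups for it, go back in
substance to \cite[\S7]{FGV}; compare also \cite[\S3]{BG}. We give a direct
proof.

\begin{lemma}\label{nonzero}
If $h_\alpha$ vanishes on an irreducible component $Z$ of
$S_\alpha\cap X_\lambda$, then $\alpha=\lambda$.
\end{lemma}

\begin{proof}
Let $z=u\vp^\alpha$ be a point of $Z$ lying on no other component. The
connected group $T(\cO)$ preserves $Z$, so
\[
\sum_\gamma\res(\gamma(t)u_\gamma\,\mathrm d\vp)=0
\qquad\text{for all }t\in T(\cO).
\]
Since $G$ is adjoint, the $\gamma(t)$ are arbitrary independent units. Every
element of $\cO$ is a difference of two units, the residue field being
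$\bar k$. Hence $u_\gamma\in\cO$ for every simple root $\gamma$.

Fix $\gamma$. Let $M_\gamma$ be the Levi subgroup generated by $T$ and the
root subgroups $N_{\pm\gamma}$. It normalizes the kernel $N'$ of
$u\mapsto u_\gamma$. Write $u=u'u''$ with $u'\in N'(F)$ and
$u''\in N_\gamma(\cO)$. The set
\[
\Omega=\{g\in M_\gamma(\cO)\ :\
gu''\in N_\gamma(\cO)\,T(\cO)\,N_{-\gamma}(\cO)\}
\]
is an open neighbourhood of $1$ in the irreducible group $M_\gamma(\cO)$.
As $\alpha$ is dominant, $T(\cO)N_{-\gamma}(\cO)$ fixes the point
$\vp^\alpha$. So for $g\in\Omega$,
\[
gz=(gu'g^{-1})\,gu''\vp^\alpha\in S_\alpha\cap X_\lambda .
\]
The set $\Omega z$ is irreducible and contains $z$, so it lies in $Z$.
Therefore $M_\gamma(\cO)z\subset\bar Z$.

The points $z$ considered are dense in $Z$, so $\bar Z$ is stable under every
$M_\gamma(\cO)$. These groups generate $G(\cO)$, so $Z$ is dense in
$X_\lambda$. It then meets the open subset $S_\lambda\cap X_\lambda$, which
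forces $\alpha=\lambda$.
\end{proof}

\begin{corollary}
The formula of Theorem 2 holds for $G$.
\end{corollary}

\begin{proof}
Let $\alpha\ne\lambda$. By Proposition~\ref{conc}, it suffices to show that
$W^{D_\alpha}(S\cap X_\mu)=0$ for each orbit $X_\mu\subset\bar X_\lambda$.
If $\mu\ne\lambda$, the complex $\cA_\lambda|_{X_\mu}$ lies in degrees
$<-D_\mu$, by (B) and equivariance. The vanishing then follows from the
dimension bound in (MV).

If $\mu=\lambda$, the group is $\HH_c^{2r}(V,h_\alpha^*\cL_\psi)$, where
$V=S\cap X_\lambda$ has dimension at most $r$. By Lemma~\ref{nonzero}, the
zero locus of $h_\alpha$ in $V$ has dimension $<r$ and contributes nothing.
The action of $\Gm$ identifies its complement with $\Gm\times V_1$, where
$V_1=V\cap h_\alpha^{-1}(1)$, and identifies $h_\alpha$ with the first
projection. Since $\dim V_1<r$ and $\HH^2_c(\Gm,\cL_\psi)=0$, the K\"unneth
formula shows that the complement contributes nothing either.
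\end{proof}

\end{document}
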